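# The weak KAM theorem on arbitrary manifolds by discounting around a subsolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the weak KAM theorem of Fathi and Maderna. The idea is to replace the usual discount term $\lambda u$ by $\lambda(u-w)$, where $w$ is an almost critical subsolution. One Perron argument and one passage to the limit then produce a critical solution. The same argument covers compact and noncompact manifolds and arbitrary symmetry groups. It needs only a continuous, locally coercive Hamiltonian.

## 1. Introduction

Throughout, $M$ is a connected, second countable smooth manifold without boundary, compact or not. The main theorem of [FM] is the following.

**Theorem A** ([FM, Theorem 1.1]). *Let $M$ carry a complete Riemannian metric. Let $H:T^*M\to\mathbb R$ be $C^2$ and satisfy:*

1. *for each $K\ge0$ there is $C^*(K)\in\mathbb R$ with $H(x,p)\ge K\|p\|-C^*(K)$ on $T^*M$;*
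2. *$\sup\{H(x,p):\|p\|\le R\}<\infty$ for each $R\ge0$;*
3. *$\partial^2H/\partial p^2$ is everywhere positive definite.*

*Then there is $c(H)\in\mathbb R$ such that $H(x,d_xu)=c$ has a global viscosity solution for $c=c(H)$ and has none for $c<c(H)$.*

Fathi and Maderna also show that $c(H)$ is the least level admitting a *subsolution*. They further prove invariant and equivariant versions for a group of symmetries [FM, Theorems 1.3 and 7.1]. We recover all of these statements.

### Previous proofs

The theorem is due to Lions, Papanicolaou and Varadhan [LPV] for tori, to Fathi [F1] for compact manifolds, and to Contreras, Iturriaga, Paternain and Paternain [CIPP] for covers of compact manifolds. The general case is due to Fathi and Maderna [FM] and to Contreras [C]. There are three main methods.

**Fixed points.** The proof in [FM] applies the Schauder–Tychonoff theorem to the Lax–Oleinik semigroup. It passes to viscosity solutions through Tonelli's theory of minimizers and a smoothing theorem for subsolutions. This method handles symmetries. The discrete version with symmetries in [Z] uses the same fixed point theorem.

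**The Mañé potential** ([C]; in PDE form, [FS, F2]). The largest critical subsolution vanishing at a point $y$ is a solution away from $y$. If $M$ is noncompact, one normalizes and sends $y$ to infinity; see also [CD, §1.3], and [BR] for related results in $\mathbb R^N$. If $M$ is compact, one must show separately that the Aubry set is nonempty, and this uses convexity or quasiconvexity. The resulting solution need not be symmetric.

**Vanishing discount** [LPV]. One solves $\lambda u+H(x,d_xu)=0$, usually by Perron's method and a comparison principle, and lets $\lambda\to0$. On a compact manifold this gives the critical level. On a noncompact manifold it can give a larger one (see the example in §4). Ishii and Siconolfi [IS] prove that the maximal discounted solutions in $\mathbb R^N$ converge to a critical solution, assuming convexity and an additional condition at infinity.

The simplest earlier proof known to me therefore has two parts. It uses the potential with $y\to\infty$ when $M$ is noncompact, and either the Aubry set or the discount method when $M$ is compact.

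### What is new

We use a single construction, based on the equation
$$\lambda(u-w)+H(x,d_xu)=a,$$
where $w$ is a subsolution at level $a$. Perron's method gives a solution $u\ge w$. This inequality forces $H(x,d_xu)\le a$, so the limit cannot occur at a level that is too high.

The proof makes no distinction between compact and noncompact manifolds. It uses no comparison principle, fixed point theorem, Lagrangian, Aubry set or smoothing. The only result used beyond calculus and elementary topology is the Arzelà–Ascoli theorem.

Lemma 1 below is standard viscosity theory [CL, CEL], and the argument of Lemma 2 is Ishii's version of Perron's method [I]. Both are proved in full. The contribution is the centring of the discount and the resulting short proof in §4, which I have not seen used for this theorem.

The proof gives a more general statement. Call a continuous $H:T^*M\to\mathbb R$ *coercive* if $\{(x,p):x\in K,\ H(x,p)\le a\}$ is compact for every compact $K\subset M$ and every $a\in\mathbb R$. Let a group $G$ act on $M$ by diffeomorphisms preserving $H$, so that
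$$H(gx,p)=H(x,p\circ d_xg)\qquad(g\in G,\ x\in M,\ p\in T^*_{gx}M).$$
Fix a homomorphism $\rho:G\to\mathbb R$, and call $u:M\to\mathbb R$ *equivariant* if $u\circ g=u+\rho(g)$ for all $g\in G$. When $G$ is trivial, every function is equivariant.

**Theorem B.** *Let $H$ be continuous and coercive. Suppose that the set*
$$\{a\in\mathbb R:\ H(x,d_xw)=a\text{ has an equivariant viscosity subsolution on }M\}$$
*is nonempty, and let $c$ be its infimum. Then $c$ is finite, and $H(x,d_xu)=c$ has an equivariant viscosity solution on $M$.*

**Theorem B implies Theorem A.** Take $G$ trivial. Condition 1 gives coercivity. By condition 2, the function $w=0$ is a subsolution at the finite level $\sup_xH(x,0)$. Theorem B gives a solution at level $c(H):=c$. By the definition of $c$, there is not even a subsolution at any lower level. ∎

The same deduction with arbitrary $G$ and $\rho=0$ gives the invariant theorem [FM, Theorem 1.3].

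## 2. Elementary facts

Let $u,f\in C(M)$. A function $\phi$, of class $C^1$ near $z$, *touches $u$ from above at $z$* if $\phi(z)=u(z)$ and $\phi\ge u$ near $z$. We write
$$H[u]\le f$$
if $H(z,d_z\phi)\le f(z)$ for all such $z$ and $\phi$. Equivalently, this inequality holds whenever $u-\phi$ has a local maximum at $z$.

We define $H[u]\ge f$ in the same way, with functions touching from below and the reverse inequality. We write $H[u]=f$ if both hold. These are the usual notions of viscosity subsolution, supersolution and solution. They are unaffected by adding a constant to $u$. For $C^1$ functions $u$, they follow from the corresponding pointwise inequalities.

From now on $H$ is continuous and coercive, and $o\in M$ is a fixed point. Convergence of functions always means locally uniform convergence.

**Lemma 1.**

**(a)** *There is $m\in\mathbb R$ such that $H[u]\le f$ implies $f(o)\ge m$.*

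**(b)** *For each $A\in\mathbb R$, the functions $u$ with $H[u]\le A$ are locally equi-Lipschitz, and they all satisfy $|u-u(o)|\le\omega_A$ for some $\omega_A\in C(M)$. Hence any sequence of them that is bounded at $o$ has a convergent subsequence.*

**(c)** *If $H[u_n]\le f_n$, $u_n\to u$ and $f_n\to f$, then $H[u]\le f$. The same holds with $\ge$.*

*Proof.* (a) Take a closed coordinate ball $B$ centred at $o$. By coercivity, $H$ has a minimum $m$ on $T^*M|_B$. Let $x_k$ maximize $u(x)-k|x|^2$ on $B$. Then $x_k\to o$ as $k\to\infty$. For large $k$ the point $x_k$ is interior, so $f(x_k)\ge H(x_k,2kx_k)\ge m$. Let $k\to\infty$.

(b) Around any given point, take a chart centred there that contains the ball $\{|x|\le4\}$. Choose $R>0$ such that $H(x,p)>A$ whenever $|x|\le4$ and $|p|\ge R$. Given $u$ with $H[u]\le A$ and a point $y$ with $|y|<1$, put
$$\phi(x)=R|x-y|+N\max(|x-y|-2,0)^2 .$$
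Maximize $u-\phi$ on $\{|x-y|\le3\}$. For large $N$, the maximum is not on the boundary. It is not at an interior point $x\ne y$ either, since $\phi$ is $C^1$ near such a point and $|d_x\phi|\ge R$. So it is at $y$, and therefore
$$u(x)-u(y)\le R|x-y|\qquad(|x|,|y|<1).$$

Let $\omega_A(x)$ be the supremum of $|u(x)-u(o)|$ over all such $u$, or $0$ if there are none. On each of the unit balls above, $\omega_A$ is either Lipschitz or identically $+\infty$. Since $\omega_A(o)=0$ and $M$ is connected, $\omega_A$ is finite and continuous. The last assertion follows from the Arzelà–Ascoli theorem.

(c) Let $\phi$ touch $u$ from above at $z$. After adding $|x-z|^2$ to $\phi$ in a chart, we may assume that $z$ is the only maximum point of $u-\phi$ on a small closed ball around $z$. Maximum points $x_n$ of $u_n-\phi$ on this ball then tend to $z$. Thus $H(x_n,d_{x_n}\phi)\le f_n(x_n)$ for large $n$, and we pass to the limit. The case $\ge$ is symmetric. ∎

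## 3. Discounting around a subsolution

**Lemma 2.** *Let $a\in\mathbb R$, $H[w]\le a$ and $\lambda>0$. Then the family*
$$\mathcal F=\{v\in C(M):\ v\ge w,\ \ H[v]\le a-\lambda(v-w)\}$$
*has a greatest element $u$, and $H[u]=a-\lambda(u-w)$.*

*Proof.* The family contains $w$. Every $v\in\mathcal F$ satisfies $H[v]\le a$, and Lemma 1(a) gives
$$w(o)\le v(o)\le w(o)+(a-m)/\lambda .$$
By Lemma 1(b) and (c), $\mathcal F$ is locally equi-Lipschitz and sequentially compact. Hence
$$u(x)=\max_{v\in\mathcal F}v(x)$$
is well defined and continuous.

Suppose $\phi$ touches $u$ from above at $z$. Choose $v\in\mathcal F$ with $v(z)=u(z)$. Then $\phi$ also touches $v$ from above at $z$, so $H(z,d_z\phi)\le a-\lambda(u(z)-w(z))$. Thus $u\in\mathcal F$.

Now suppose that $\phi$ touches $u$ from below at $z$ and that
$$H(z,d_z\phi)<a-\lambda(u(z)-w(z)).$$
In a chart centred at $z$, put $\psi=\phi+r^2-|x|^2$. For small $r>0$ we have $\phi\le u$ on $\{|x|<2r\}$ and, by continuity,
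$$H(x,d_x\psi)<a-\lambda(\psi(x)-w(x))\qquad(|x|<2r).$$
Let $\tilde u=\max(u,\psi)$ on $\{|x|<2r\}$ and $\tilde u=u$ elsewhere. This function is continuous, because $\psi\le u$ for $r\le|x|<2r$.

A function touching $\tilde u$ from above at a point also touches $u$ or $\psi$ from above there. Hence $\tilde u\in\mathcal F$. But $\tilde u(z)=u(z)+r^2$, which contradicts the definition of $u$. ∎

## 4. Proof of Theorem B

By Lemma 1(a), $c\ge m$, so $c$ is finite. For each $n\ge1$, choose an equivariant $w_n$ with $H[w_n]\le c+\frac1n$. Apply Lemma 2 with $w=w_n$, $a=c+\frac1n$ and $\lambda=\frac1n$. We obtain $u_n\ge w_n$ with
$$H[u_n]=f_n,\qquad f_n:=c+\frac1n-\frac{u_n-w_n}{n}\ \le\ c+\frac1n .$$

Each $u_n$ is equivariant. Indeed, the map $v\mapsto v\circ g-\rho(g)$ replaces $v-w_n$ by $(v-w_n)\circ g$. Since $g$ preserves $H$, this map is an order-preserving bijection of $\mathcal F$. It therefore fixes the greatest element.

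Both $u_n$ and $w_n$ are subsolutions at level $c+1$. So Lemma 1(a) and (b) give
$$m\le f_n(o)\le c+\frac1n,\qquad |f_n-f_n(o)|\le\frac{2\,\omega_{c+1}}{n}.$$
Along a subsequence, $f_n$ therefore converges to a **constant** $b\le c$. By Lemma 1(b), we may also assume that $u_n-u_n(o)$ converges to a function $u$, which is again equivariant.

By Lemma 1(c), $H[u]=b$. The definition of $c$ then forces $b\ge c$. Hence $H[u]=c$. ∎

This completes the proofs of Theorems A and B.

**Example (why the centring matters).** Take $M=\mathbb R$ and $H(x,p)=\frac12(p-1)^2$. Here $c(H)=0$, with solution $u(x)=x$. The bounded solution of the usual discounted equation $\lambda u+H(x,u')=0$ is the constant $-1/(2\lambda)$. Its normalized limit is $0$, which solves the equation at level $\frac12$. So the usual discount misses the critical level.

## Appendix. The Lagrangian description of the constant

Nothing above depends on this appendix. Assume the hypotheses of Theorem A, and let
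$$L(x,\xi)=\max_p\{p(\xi)-H(x,p)\}.$$
This function is continuous, and $H(x,p)=\max_\xi\{p(\xi)-L(x,\xi)\}$ by convex duality. In [FM], the critical constants are defined through *dominated* functions. These are the functions satisfying
$$u(\gamma(t))-u(\gamma(s))\le\int_s^t\big(L(\gamma,\dot\gamma)+a\big)\,d\tau\tag{D}$$
for every piecewise $C^1$ curve $\gamma:[s,t]\to M$.

The following well-known equivalence shows that their constants agree with ours. In particular, Theorem B contains the equivariant theorem [FM, Theorem 7.1]. We include a direct proof using the sup-convolution of [LL].

**Proposition.** *A function $u:M\to\mathbb R$ satisfies* (D) *if and only if it is continuous and $H[u]\le a$.*

*Proof.* Assume (D). Applying it to unit speed segments in a chart shows that $u$ is locally Lipschitz. Let $\phi$ touch $u$ from above at $z$, and take a $C^1$ curve with $\gamma(0)=z$ and $\dot\gamma(0)=\xi$. For small $t>0$,
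$$\phi(z)-\phi(\gamma(-t))\le u(z)-u(\gamma(-t))\le\int_{-t}^0\big(L(\gamma,\dot\gamma)+a\big)\,d\tau .$$
Dividing by $t$ and letting $t\to0$ gives $d_z\phi(\xi)-L(z,\xi)\le a$. Maximizing over $\xi$ gives $H(z,d_z\phi)\le a$.

Conversely, assume $H[u]\le a$. By Lemma 1(b) and subdivision, we may assume that $\gamma$ is $C^1$ and lies in the interior of a closed coordinate ball $B$ on which $u$ is $R$-Lipschitz. For $\varepsilon>0$, define the Lipschitz function
$$h(\tau)=\max_{y\in B}\Big\{u(y)-\frac{|y-\gamma(\tau)|^2}{2\varepsilon}\Big\}.$$
Any maximizer $y$ satisfies $|y-\gamma(\tau)|\le2R\varepsilon$. Hence $0\le h-u\circ\gamma\le2R^2\varepsilon$. For small $\varepsilon$ the point $y$ is interior, so $p=(y-\gamma(\tau))/\varepsilon$ satisfies $H(y,p)\le a$.

With $y$ held fixed, the expression in braces touches $h$ from below at $\tau$. So wherever $h$ is differentiable,
$$h'(\tau)=p\cdot\dot\gamma(\tau)\le L(y,\dot\gamma(\tau))+a=L(\gamma(\tau),\dot\gamma(\tau))+a+o(1),$$
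with an error that is uniform in $\tau$ as $\varepsilon\to0$. Integrating and letting $\varepsilon\to0$ gives (D). ∎
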